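\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\ind}{{\bf 1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\card}{Card}

\title{The Directed Spanning Forest is a tree exactly\\
in dimensions 2 and 3, whatever the norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Directed Spanning Forest (DSF), each point of a Poisson process on $\R^d$
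is joined to the closest point of larger abscissa. We prove that, for every norm,
the DSF is almost surely a tree if $d\le 3$ and has infinitely many trees if
$d\ge 4$. For $d\ge3$ this was known for the $\ell^1$, $\ell^2$ and $\ell^\infty$
norms. The result persists when the half-space of allowed directions is replaced
by any convex cone, and it needs no symmetry. The proof compares the number of
long edges of a path with the volume that the path explores. We then determine the
order of the tail of the coalescence time of two paths. Finally, we show that the
density of paths which are still distinct after a distance $s$ is of order
$s^{-1/2}$, $s^{-1}\log s$ and $s^{-1}$ for $d=2$, $d=3$ and $d\ge4$
respectively. In particular, every tree has one end.
\end{abstract}

\noindent Keywords: Stochastic geometry; Directed Spanning Forest; Coalescence; Renewal.\\
\noindent AMS Classification: 60D05, 60K35

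\section{Introduction}

Let $N$ be a Poisson point process (PPP) of unit intensity on $\R^d$, $d\ge2$. We
put $k=d-1$ and write points as $x=(t(x),\pi(x))\in\R\times\R^k$, calling $t(x)$
the abscissa of $x$. The Euclidean norm is $|\cdot|$, and $B(x,r)$ is the open
Euclidean ball.

Fix a Borel convex cone $\cC\subset\{t>0\}$ with nonempty interior. Fix also a
Borel \textit{cost} $\rho:\cC\to(0,\infty)$ whose level sets have zero volume and
such that, for some $\kappa\ge1$,
\begin{equation}\label{cost}
|v|\le\rho(v)\le\kappa|v|\qquad(v\in\cC).
\end{equation}
The \textit{ancestor} $a(x)$ of $x$ is the point $y\in N\cap(x+\cC)$ that minimizes
$\rho(y-x)$. It is almost surely (a.s.) unique. The \textit{Directed Spanning
Forest} (DSF) associated with $(\cC,\rho)$ has vertex set $N$ and edges
$(x,a(x))$, $x\in N$. The model of Baccelli and Bordenave \cite{BB} corresponds to
$\cC=\{t>0\}$ and $\rho=|\cdot|$. Since the abscissa increases along edges, every
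component is a tree. How many trees there are turns out to depend on the dimension
alone.

\begin{theorem}\label{th1}
For every $(\cC,\rho)$, the DSF is a.s.\ a tree if $d\in\{2,3\}$, and a.s.\ has
infinitely many trees if $d\ge4$.
\end{theorem}

Multiplying $\rho$ by a constant does not change the graph, and a positive
homogeneous function has negligible level sets. So Theorem \ref{th1} applies to
every norm, and also to the $\ell^p$ quasi-norms with $0<p<1$. After a rotation it
covers the stationary version of the minimal directed spanning tree of Bhatt and
Roy \cite{BR}, where $\cC$ is an orthant. It also covers nearest-neighbour
navigation in a cone, whose individual paths have been studied in the plane in
\cite{BM,GJJ}.

Coupier and Tran \cite{CT} proved that the planar Euclidean DSF is a tree without
bi-infinite path, by an argument of Burton--Keane type that relies on planarity
(see \cite{GS2} for a general treatment of planar forests along these lines).
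Coupier, Saha, Sarkar and Tran \cite{CSST} built renewal times for the same model,
bounded the tail of the coalescence time by a multiple of $s^{-1/2}$, and obtained
convergence to the Brownian web. Pal and Saha \cite{PS} treated the planar
$\ell^\infty$ DSF. The closest result to ours, and the strongest we know of, is due
to Garcia-Sanchez \cite{GS}. For the half-space and the $\ell^p$ norm, he proves
the conclusion of Theorem \ref{th1} when $d=2$ and $p\in[1,\infty]$, and when
$d\ge3$ and $p\in\{1,2,\infty\}$. He expects it for all $p$, but his proof goes
through a stochastic domination whose geometric input fails in general. Theorem
\ref{th1} settles the remaining exponents as a special case.

The same dependence on the dimension had been found earlier for forests that are
Markovian or live on a lattice \cite{FLT,GRS,ARS,RSS}. The difficulty with the DSF
is that every edge certifies that some region is empty, and these regions may
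extend far ahead of the path. One must show that the path keeps advancing in spite
of them, and that it often leaves them almost entirely behind.

Our overall scheme is that of \cite{RSS,CSST,GS}: joint renewals for two paths,
comparison with two independent paths, and Lyapunov functions in the manner of
Lamperti \cite{Lam}. What is new is the control of the empty regions. We make no
attempt to describe their shape. Instead we observe that $m$ steps explore a volume
of order $m$, while the steps of cost at least $r$ occupy disjoint parts of this
volume, each of order $r^d$. Hence there are $O(mr^{-d})$ such steps,
simultaneously for all $r$. This packing bound takes the place of both the
stochastic domination and the geometry of $\ell^p$ balls.

The resulting estimates are precise enough to give rates. Let $T_u$ be the abscissa
of the first common vertex of the paths started at $0$ and at $(0,u)$. Theorem
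\ref{th2} says that, for large $|u|$ and $s\ge|u|^2$, the probability $\P(T_u>s)$ is
of order $|u|/\sqrt s$ if $d=2$ and is equivalent to $2\log|u|/\log s$ if $d=3$,
while $\P(T_u<\infty)$ is of order $|u|^{3-d}$ if $d\ge4$. Theorem \ref{th3} gives
the order of the density of paths that come from $\{t<0\}$ and are still distinct
at abscissa $s$. It is the order found by Bramson and Griffeath \cite{BG} for
coalescing random walks on $\Z^{d-1}$, and it rules out bi-infinite paths in every
dimension. To our knowledge, for $d\ge3$ these rates are new even for the Euclidean
DSF.

In Section \ref{sec:chain} we state a key result (Lemma \ref{key}) and deduce
Theorem \ref{th1} from it. The lemma is proved in Section \ref{sec:key}. Section
\ref{sec:times} deals with coalescence times, and Section \ref{sec:ends} with the
density of surviving paths.

\section{Proof of Theorem \ref{th1}}

Throughout, $c$ and $C$ are positive constants that depend only on $(d,\cC,\rho)$
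and may change from line to line. We write $f\asymp g$ when $cg\le f\le Cg$. The
\textit{path} from $x$ is the sequence $x,a(x),a^2(x),\dots$ Two vertices lie in
the same tree if and only if their paths have a common vertex.

\subsection{The gap between two paths is nearly a random walk}\label{sec:chain}

We need to start paths in a partly explored configuration. For an integer $h\ge1$,
an \textit{initial condition of size $h$} is a triple $(x^1,x^2,H)$ made of two
distinct points and a Borel set, all contained in $\{0\le t<h\}$, with
$\vol(H)\le h$. Ancestors are then computed in
$$
\omega=(N\setminus H)\cup\{x^1,x^2\}.
$$
We denote by $T\in[0,\infty]$ the abscissa of the first common vertex of the paths
from $x^1$ and $x^2$. If $H=\emptyset$ and $t(x^1)=t(x^2)$, these are simply the
paths in $N$. In particular, $T_u$ corresponds to $(0,(0,u),\emptyset)$, which has
size $1$.

\begin{lemma}\label{key}
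There exist constants $M,K\ge1$, a symmetric random vector $\xi\in\R^k$ with an
exponential moment and an invertible covariance matrix, and a Markov kernel on
$\cX=\{0\}\cup\{z\in\R^k:|z|\ge2M\}$ for which $0$ is absorbing, with the following
properties. Here $\bP_z$ is the law of the chain $(Z_n)_{n\ge0}$ started at $z$,
and $\zeta=\inf\{n\ge0:Z_n=0\}$.
\begin{itemize}
\item[(i)] For $z\ne0$ and $v\ge0$, $\bP_z(|Z_1-z|>v)\le Ce^{-cv}$. Moreover $Z_1$
and $\xi$ can be coupled so that $Z_1\neq z+\xi$ with probability at most
$Ce^{-c|z|}$.
\item[(ii)] For every $r>0$ there is $n$ such that
$\inf_{|z|\le r}\bP_z(\zeta\le n)>0$.
\item[(iii)] For every initial condition of size $h$, one can construct from
$\omega$ a chain with this kernel and a random starting point $Z_0$, such that
$\zeta\le T$ and, for all integers $n\ge h$,
$$
\P\big(|Z_0-\pi(x^2-x^1)|>Kn\big)+\P\big(\zeta\le n,\ T>Kn\big)\le Ce^{-cn}.
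$$
\end{itemize}
\end{lemma}

By (iii), the events $\{T<\infty\}$ and $\{\zeta<\infty\}$ a.s.\ coincide. So it
remains to study the chain. Let $\Sigma$ be the covariance matrix of $\xi$, and set
$\|z\|=|\Sigma^{-1/2}z|$ and $Y_n=\|Z_n\|$. For $f:[0,\infty)\to\R$, write
$$
\cL f(z)=\bE_zf(Y_1)-f(\|z\|),\qquad \Delta f(y)=y^{1-k}\big(y^{k-1}f'(y)\big)'.
$$

\begin{lemma}\label{drift}
Let $z\in\cX$ with $r=\|z\|\ge1$. Assume that $|f(y)|\le A_0(1+y^2)$ for all
$y\ge0$, and that on $[r/2,2r]$ the function $f$ is $C^3$ with
$r^i|f^{(i)}|\le A_1$ for $i=1,2,3$. Then
$$
\big|\cL f(z)-\tfrac12\Delta f(r)\big|\le C\big(A_1r^{-3}+A_0e^{-cr}\big).
$$
\end{lemma}

\begin{proof}
By Lemma \ref{key}(i) and the Cauchy--Schwarz inequality, $\cL f(z)$ differs by at
most $CA_0e^{-cr}$ from $\E[f(\|z+\xi\|)-f(r);\,\|\xi\|\le r/2]$. Expand
$f(\|\cdot\|)$ at $z$. The linear term has mean zero because $\xi$ is symmetric.
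Since $\Sigma^{-1/2}\xi$ has identity covariance, the quadratic term contributes
$\frac12\Delta f(r)+O(A_1r^{-2}e^{-cr})$. The remainder is $O(A_1r^{-3})$.
\end{proof}

We apply this to the nondecreasing functions
$$
g_\pm(y)=\int_4^{y\vee4}v^{1-k}(1\mp v^{-1/2})\,dv,\qquad
\phi(y)=\int_4^{y\vee4}v^{3/2-k}\,dv,\qquad\psi(y)=y^2.
$$
For $y>4$ we have $g_\pm'(y)\asymp y^{1-k}$, as well as
$\Delta g_\pm=\pm\frac12y^{-k-1/2}$, $\Delta\phi=\frac12y^{1/2-k}$ and
$\Delta\psi=2k$. In each case the error in Lemma \ref{drift} is of smaller order
than the main term. If $r<R$, the truncated function $f^R=f(\cdot\wedge2R)$
satisfies the hypotheses of the lemma with the same constants as $f$. Hence there
is $r_0>8$ such that, whenever $r_0<r=\|z\|<R\le\infty$,
\begin{equation}\label{lyap}
\cL g_-^R(z)\le0\le\cL g_+^R(z),\qquad
\cL\phi^R(z)\ge\tfrac18r^{1/2-k},\qquad\cL\psi^R(z)\ge\tfrac12 .
\end{equation}
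Lemma \ref{key}(ii) provides $n_0$ and $p_0>0$ with
\begin{equation}\label{kill}
\bP_z(\zeta\le n_0)\ge p_0\qquad(\|z\|\le r_0).
\end{equation}
For $r_0<R<\infty$, define
$$
\theta=\inf\{n\ge0:Y_n\le r_0\},\qquad\eta_R=\inf\{n\ge0:Y_n\ge R\},\qquad
e_R(z)=\bP_z(\eta_R<\theta).
$$
Note that $\theta\le\zeta$. Optional stopping for $\psi^R$, and then for $g_\pm^R$,
gives for $r_0<r=\|z\|<R$
\begin{equation}\label{exit}
\bE_z[\theta\wedge\eta_R]\le8R^2,\qquad
\frac{g_+(r)-g_+(r_0)}{g_+(2R)-g_+(r_0)}\le e_R(z)\le\frac{g_-(r)}{g_-(R)} .
\end{equation}
The two upper bounds are trivially true for all other $z\in\cX$.

\medskip
Assume first that $d\le3$, that is $k\le2$. Then $g_-(R)\to\infty$, so by
\eqref{exit} the time $\theta$ is a.s.\ finite from every starting point. By
\eqref{kill} and the strong Markov property, so is $\zeta$. Any two distinct points
$x^1,x^2$ form, after a translation, an initial condition with $H=\emptyset$. Thus
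their paths in $N\cup\{x^1,x^2\}$ meet a.s. By the multivariate Mecke equation
\cite[Theorem 4.4]{LP}, the expected number of pairs of points of $N$ with disjoint
paths is zero. The DSF is therefore a tree.

Assume now that $d\ge4$. Then $g_\pm$ are bounded, and
$g_\pm(\infty)-g_\pm(r)\asymp r^{2-k}$ for $r>r_0$. Letting $R\to\infty$ in
\eqref{exit} gives $\bP_z(\theta<\infty)\asymp(1+|z|)^{2-k}$. By \eqref{kill}, the
same holds for $\bP_z(\zeta<\infty)$. For the initial condition
$(0,(0,u),\emptyset)$, the variable $|Z_0-u|$ has an exponential tail, uniformly in
$u$. Averaging over $Z_0$, we obtain
\begin{equation}\label{transient}
\P(T_u<\infty)\asymp(1+|u|)^{3-d}.
\end{equation}
Take $m$ points of $\{t=0\}$ at mutual distances at least $r$. With probability at
least $1-Cm^2r^{3-d}$ their paths are pairwise disjoint, and then their ancestors
belong to $m$ different trees. Letting $r\to\infty$, we see that there are a.s.\ at
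least $m$ trees, for every $m$. Theorem \ref{th1} is proved, given Lemma \ref{key}.

\subsection{Proof of the key lemma}\label{sec:key}

There are three steps. We first show that, at most integer abscissas, a path has
explored only a bounded region ahead of itself (Lemma \ref{good}). Next, a local
event at such an abscissa makes two paths either merge or start afresh. Last, we
compare two distant paths with two independent ones.

Let $X_0,X_1,\dots$ be one of the two paths of an initial condition of size $h$. Put
$$
S(x,r)=\{y\in x+\cC:\rho(y-x)\le r\},\qquad
\rho_i=\rho(X_{i+1}-X_i),\qquad S_i=S(X_i,\rho_i).
$$
One finds $X_{i+1}$ by uncovering $S(X_i,r)$, for increasing $r$, until a point of
$\omega$ appears. Since $\rho$ has negligible level sets, the uncovered volume is
continuous in $r$, and a.s.\ $\omega\cap S_i=\{X_{i+1}\}$. We use repeatedly a
standard consequence of the strong Markov property in $r$. After such searches,
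possibly preceded by the uncovering of a half-space, the process $N$ is,
conditionally on all that has been seen, a PPP on the region not yet uncovered.

A \textit{level} is an integer $s\ge h$. For a level $s$, define
$$
\nu(s)=\inf\{i:t(X_i)\ge s\},\quad X(s)=X_{\nu(s)},\quad
o(s)=\big(s,\pi(X(s))\big),\quad E(s)=\bigcup_{i<\nu(s)}S_i .
$$
Note that $X(s)\in E(s)$. We call the level $s$ \textit{good} for the path if
$$
E(s)\cap\{t\ge s\}\subset B(o(s),L),
$$
where $L$ is given by the next lemma. It is important that $L$ does not depend on
$h$.

\begin{lemma}\label{good}
There are constants $L$ and $K_0$ such that, for every initial condition of size $h$
and every integer $n\ge h$, the following holds with probability at least
$1-Ce^{-cn}$: $\nu(n)$ is finite, $E(n)\subset B(X_0,K_0n)$, and at most $n/4$
levels of $[h,n]$ are not good.
\end{lemma}

In particular, the abscissa a.s.\ tends to $+\infty$ along every path.

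\begin{proof}
Let $m=An$, where the integer $A\ge1$ is chosen below. Let $V_i$ be the volume of
$S_i\setminus(H\cup S_0\cup\dots\cup S_{i-1})$. Given $X_0,\dots,X_i$, the
probability that $V_i>v$ is at most $e^{-v}$. Hence $\sum_{i<m}V_i\le2m$ outside an
event of probability at most $(2/e)^m$. As $\vol(H)\le m$, we may assume that
$$
\vol(S_0\cup\dots\cup S_{m-1})\le3m .
$$

\textit{Long steps.} Let $i<j$. A convex cone is stable under addition, so
$X_j\in X_i+\cC$. Thus $X_j$ was a candidate for being the ancestor of $X_i$, and
$\kappa|X_j-X_i|\ge\rho(X_j-X_i)\ge\rho_i$. Consequently the sets
$$
X_i+\big(\cC\cap B(0,r/(2\kappa))\big),\qquad i\text{ such that }\rho_i\ge r,
$$
are pairwise disjoint. Each is contained in the corresponding $S_i$ and has volume
$c_0r^d$, for a constant $c_0>0$. This gives the packing bound
\begin{equation}\label{packing}
\card\{i<m:\rho_i\ge r\}\le\frac{3m}{c_0r^d}\qquad\text{for all }r>0 .
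\end{equation}
Integrating in $r$ and using $d\ge2$, we get
\begin{equation}\label{longsum}
\sum_{i<m}\rho_i\ind_{\{\rho_i\ge\ell\}}\le\frac{6m}{c_0\ell^{d-1}}
\qquad\text{for all }\ell>0 .
\end{equation}

\textit{Progress.} Fix $r_1$ with $3/(c_0r_1^d)\le1/4$. Then fix $\varepsilon>0$
such that $\Pi=(0,\varepsilon]\times\{u\in\R^k:|u|\le r_1\}$ has volume at most
$1/8$. None of the points $X_1,\dots,X_i$ already found lies in $X_i+\Pi$. So, given
$X_0,\dots,X_i$, the probability that $X_{i+1}$ is a point of $N\setminus H$ in
$X_i+\Pi$ is at most $1/8$. By Azuma's inequality, outside an event of probability
$e^{-cm}$ this happens for at most $m/4$ indices $i<m$. We assume this too. The rest
of the proof is deterministic.

At most one step ends in $\{x^1,x^2\}$, and by \eqref{packing} at most $m/4$ steps
have $\rho_i\ge r_1$. There remain at least $m/2-1$ steps, each of which increases
the abscissa by more than $\varepsilon$. Choosing $A\ge2+2/\varepsilon$, we get
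$\nu(n)\le m$. Moreover $\sum_{i<m}\rho_i\le(1+6/c_0)m$ by \eqref{longsum} with
$\ell=1$. In view of \eqref{cost}, $E(n)\subset B(X_0,K_0n)$ with $K_0=(2+6/c_0)A$.

\textit{Good levels.} Let $\ell,q\ge1$ be integers. Discard a level $s\le n$ in
either of two cases:
\begin{itemize}
\item[(a)] $t(X_i)<s\le t(X_i)+\rho_i$ for some $i<m$ with $\rho_i\ge\ell$;
\item[(b)] $t(X_i)\in[s-\ell,s)$ for more than $q$ indices $i<m$.
\end{itemize}
By \eqref{longsum}, case (a) concerns at most $12An/(c_0\ell^{d-1})$ levels. Case (b)
concerns at most $\ell An/q$ levels. We choose $\ell$, and then $q$, so that both
numbers are at most $n/8$.

Suppose that $s$ is not discarded, that $i<\nu(s)$, and that $S_i$ meets
$\{t\ge s\}$. Then $t(X_i)+\rho_i\ge s$, so $\rho_i<\ell$ and $t(X_i)>s-\ell$. Every
index $j$ with $i\le j<\nu(s)$ therefore has $t(X_j)\in(s-\ell,s)$, which forces
$\rho_j<\ell$. There are at most $q$ such indices. Hence
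$S_i\subset B(X(s),(q+1)\ell)$ and $|X(s)-o(s)|<\ell$. So $s$ is good with
$L=(q+2)\ell$.
\end{proof}

We now describe the local event. For $r>0$, choose $w_r$ with
$B(w_r,r+1)\subset\cC$ and an integer $M_r\ge r+\kappa(|w_r|+r+1)$. Set
$$
Q_r=B(w_r,1),\qquad W_r=B(0,M_r)\cap\{t\ge0\},\qquad
p_r=\vol(Q_r)e^{-\vol(W_r)} .
$$
Then $Q_r\subset W_r\cap\{t>r\}$. By \eqref{cost}, for all $x\in B(0,r)\cap\{t\ge0\}$
and $y\in Q_r$,
\begin{equation}\label{window}
y\in x+\cC\qquad\text{and}\qquad S(x,\rho(y-x))\subset W_r .
\end{equation}

\begin{lemma}\label{merge}
If the points $x^1,x^2$ and the set $H$ of an initial condition are contained in
$B(0,r)$, then $\P(T<M_r)\ge p_r$.
\end{lemma}

\begin{proof}
The ball $Q_r$ does not meet $H$. So with probability at least $p_r$, the set
$W_r\setminus H$ contains exactly one point $y$ of $N$, and $y\in Q_r$. By
\eqref{window}, the ancestors of $x^1$ and $x^2$ then lie in $\{x^1,x^2,y\}$. As
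abscissas increase along edges, both paths visit $y$.
\end{proof}

From now on $Q,W,M$ stand for $Q_L,W_L,M_L$, and $M'=M_{2M+L}\ge M$. Superscripts
$j=1,2$ refer to the two paths, and
$$
D(s)=\pi\big(X^2(s)-X^1(s)\big).
$$
Observe that $T<s$ implies $D(s)=0$. Let $\cG_s$ be generated by
$\omega\cap\{t<s\}$ and by the two paths up to $X^1(s)$ and $X^2(s)$. Given $\cG_s$,
the configuration $\omega\cap\{t\ge s\}$ consists of $X^1(s)$, $X^2(s)$ and a PPP on
$\{t\ge s\}\setminus(E^1(s)\cup E^2(s))$.

\medskip
\noindent\textit{The first renewal.} Call a level $s$ \textit{special} for path $j$
if it is good for this path and if $(o^j(s)+W)\setminus E^j(s)$ contains exactly one
point $y^j$ of $\omega$, with $y^j\in o^j(s)+Q$. By \eqref{window}, $y^j$ is then the
ancestor of $X^j(s)$. Call $s$ a \textit{renewal} if it is special for both paths and
$|D(s)|\ge2M$. This event belongs to $\cG_{s+M}$.

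Let $s_1$ be the first level that is good for both paths, and let $s_{i+1}$ be the
first such level in $[s_i+M',\infty)$. These are stopping times of $(\cG_s)$, a.s.\
finite by Lemma \ref{good}. Define $\sigma$ as the first $s_i$ such that $s_i$ is a
renewal or $T<s_i$.

Condition on $\cG_{s_i}$. If $|D(s_i)|\ge2M$, the two sets $o^j(s_i)+W$ are disjoint,
and each contains the part of the corresponding $E^j(s_i)$ lying in $\{t\ge s_i\}$.
This part avoids $o^j(s_i)+Q$, because the level is good. So $s_i$ is a renewal with
probability at least $p_L^2$. If $|D(s_i)|<2M$, both explored parts lie in
$B(o^1(s_i),2M+L)$. Then $T<s_i+M'$ with probability at least $p_{2M+L}$, by Lemma
\ref{merge} (or trivially, if $X^1(s_i)=X^2(s_i)$). In both cases the favourable event
belongs to $\cG_{s_{i+1}}$ and implies $\sigma\le s_{i+1}$. Therefore
$\P(\sigma>s_{i+1})\le e^{-ci}$.

Let $n\ge4h$. If the conclusion of Lemma \ref{good} holds for both paths, then at
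least $n/4$ levels of $[h,n]$ are good for both, so that $s_i\le n$ for all
$i\le n/(4M')$. We conclude that
\begin{equation}\label{sigma}
\P\big(\sigma\le n\text{ and }E^j(n)\subset B(x^j,K_0n)\text{ for }j=1,2\big)
\ge1-Ce^{-cn}\qquad(n\ge4h).
\end{equation}
On this event, $|D(\sigma)-\pi(x^2-x^1)|\le2K_0n$.

\medskip
\noindent\textit{The chain.} For $|z|\ge2M$, let $I_z$ be the random initial condition
whose two points are independent and uniform in $Q$ and $(0,z)+Q$, and for which
$H=W\cup((0,z)+W)$. We give it the size $h_0=\lceil M\vee2\vol(W)\rceil$. The
transition law of our chain from $z$ is defined as the law of $D(\sigma)$ under $I_z$.

Return to an arbitrary initial condition and fix a level $s$. Because the $s_i$ are at
least $M$ apart, the event that $s$ is one of the $s_i$ and $\sigma\ge s$ belongs to
$\cG_s$. On this event, condition on $\cG_s$ and on $s$ being a renewal. The points
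$y^1,y^2$ are then independent and uniform in the balls $o^j(s)+Q$. Outside the two
sets $o^j(s)+W$, the configuration in $\{t\ge s\}$ is an independent PPP. The only
other points in $\{t\ge s\}$ are $X^1(s)$ and $X^2(s)$. They play no further role,
since their abscissas are smaller than $s+L$, hence smaller than those of $y^1$ and
$y^2$. So the paths have not met yet and, after translation by $-o^1(s)$, they continue
exactly as under $I_{D(s)}$.

Put $\tau_0=\sigma$ and $Z_0=D(\sigma)$. As long as $Z_n\neq0$, restart the construction
at abscissa $\tau_n$ from the initial condition $I_{Z_n}$ just described, and call
$\tau_{n+1}-\tau_n$ and $Z_{n+1}$ the new values of $\sigma$ and $D(\sigma)$. If
$Z_n=0$, put $Z_{n+1}=0$ and $\tau_{n+1}=\tau_n$. Then $(Z_n)$ is a Markov chain with
the required kernel.

If $Z_n\ne0$ then $T\ge\tau_n\ge n+1$, which shows that $\zeta\le T$. If $Z_n=0$ then
$T<\tau_n$. By \eqref{sigma}, the increments $\tau_{i+1}-\tau_i$ have exponential tails,
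conditionally on the past and uniformly. So for $K$ large and $n\ge h$, Chernoff's
bound gives
$$
\P(\tau_n>Kn)\le\P(\tau_0>4n)+\P\big(\tau_n-\tau_0>(K-4)n\big)\le Ce^{-cn}.
$$
Together with the bound on $D(\sigma)$ that follows \eqref{sigma}, this proves (iii).
That bound, applied to $I_z$, is the first assertion of (i). Under $I_z$, the chain
started at $z$ is absorbed after at most $T+1$ steps. So (ii) follows from Lemma
\ref{merge}, used with radius $r+M$.

\medskip
\noindent\textit{Independent paths.} Let $\tilde\omega^1,\tilde\omega^2$ be independent
copies of $(N\setminus W)\cup\{y\}$, where $y$ is uniform in $Q$. In each of them
consider the path from the added point. Define the levels $\tilde s_i\ge h_0$ as
before. Let $\tilde\sigma$ be the first of them that is special for both paths, each in
its own configuration, and set
$$
\xi=\pi\big(\tilde X^2(\tilde\sigma)-\tilde X^1(\tilde\sigma)\big).
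$$
Every trial succeeds with conditional probability at least $p_L^2$. So \eqref{sigma}
holds for these paths too, and $\xi$ has an exponential moment. Exchanging the two
copies shows that $\xi$ is symmetric. For fixed $i$ and $i'$, the vertices
$\tilde X^1_i$ and $\tilde X^2_{i'}$ are independent, and their laws are absolutely
continuous because a negligible set a.s.\ contains no point of $\tilde\omega^j$. As
$\xi$ is one of the countably many vectors $\pi(\tilde X^2_{i'}-\tilde X^1_i)$, it
charges no hyperplane of $\R^k$. Its covariance matrix is thus invertible.

Finally, realize $I_z$ by using $\tilde\omega^1$ in $B(0,|z|/2)$, the translate
$(0,z)+\tilde\omega^2$ in $B((0,z),|z|/2)$, and an independent PPP elsewhere. Let
$n=\lfloor(|z|/2-2M)/K_0\rfloor$. We may assume $n\ge4h_0$, since the coupling in (i)
is trivial for bounded $z$. With probability at least $1-Ce^{-cn}$, we have
$\tilde\sigma\le n$ and $\tilde E^j(n)\subset B(0,K_0n+M)$ for $j=1,2$. On this event,
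for all levels $s\le n$, the sets $\tilde E^j(s)$ and $\tilde o^j(s)+W$ lie in
$B(0,|z|/2)$. Hence, up to level $n$, the paths of $I_z$ are translates of the
independent paths, with the same good levels and the same special levels. Furthermore
$|D(s)|\ge|z|-2(K_0n+M)\ge2M$. It follows that $\sigma=\tilde\sigma$ and
$D(\sigma)=z+\xi$. This completes the proof of Lemma \ref{key}. \hfill$\Box$

\section{The coalescence time of two paths}\label{sec:times}

Lemma \ref{key} also tells how far two paths travel before they meet.

\begin{theorem}\label{th2}
Let $|u|$ be large enough and $s\ge|u|^2$.
\begin{itemize}
\item[(i)] If $d=2$, then $\P(T_u>s)\asymp|u|/\sqrt s$.
\item[(ii)] If $d=3$, then $\P(T_u>s)=(2+o(1))\log|u|/\log s$, where $o(1)$ tends to $0$
as $|u|\to\infty$, uniformly in $s$.
\item[(iii)] If $d\ge4$, then $\P(T_u<\infty)\asymp|u|^{3-d}$.
\end{itemize}
\end{theorem}

In dimension $3$, the ratio $2\log|u|/\log T_u$ is thus asymptotically uniform on
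$[0,1]$, whatever $(\cC,\rho)$. This is the counterpart of the estimates of Erd\H{o}s and
Taylor \cite{ET} for the planar random walk.

\begin{proof}
Assertion (iii) is \eqref{transient}. So let $k\le2$. We start with three estimates on
the chain, valid for $R\ge2r_0$ and all $z\in\cX$, with $r=\|z\|$.

By \eqref{exit} and \eqref{kill}, we have $\zeta\wedge\eta_R\le16R^2+n_0$ with probability
at least $p_0/2$, from every starting point. Iterating,
\begin{equation}\label{est1}
\bP_z(\zeta\wedge\eta_R>n)\le Ce^{-cn/R^2}.
\end{equation}

Next, let $b_R=\sup_{\|z\|\le r_0}\bP_z(\eta_R<\zeta)$. The Markov property at $\theta$
gives $\bP_z(\eta_R<\zeta)\le e_R(z)+b_R\ind_{\{z\ne0\}}$. Start from $\|z\|\le r_0$ and
apply this inequality at time $n_0$. By \eqref{exit}, \eqref{kill} and Lemma \ref{key}(i),
$$
b_R\le\sup_{\|z\|\le r_0}\Big(\bP_z(\eta_R\le n_0)+\frac{\bE_zg_-(Y_{n_0})}{g_-(R)}\Big)
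+(1-p_0)b_R\le\frac{C}{g_-(R)}+(1-p_0)b_R .
$$
Therefore
\begin{equation}\label{est2}
\bP_z(\eta_R<\zeta)\le\frac{g_-(r)+C}{g_-(R)} .
\end{equation}

Last, fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$
on $[2,\infty)$, and let $f(y)=\chi(2y/R)$. If $r\le R/2$, then $\cL f(z)\le0$ because $f$
is maximal at $r$. Otherwise $\cL f(z)\le CR^{-2}$ by Lemma \ref{drift}. So, from a
starting point of norm at least $R$, the probability that $\zeta\le n$ is at most the mean
of $f(Y_n)$, which is at most $Cn/R^2$. The Markov property at $\eta_R$ yields
\begin{equation}\label{est3}
\bP_z(\zeta>n)\ge e_R(z)\,(1-Cn/R^2).
\end{equation}

Consider now the chain attached to $(0,(0,u),\emptyset)$. By Lemma \ref{key}(iii),
$|Z_0-u|$ has an exponential tail, uniformly in $u$, and
\begin{equation}\label{transfer}
\P\big(\zeta>\lceil s\rceil\big)\le\P(T_u>s)\le
\P\big(\zeta>\lfloor s/K\rfloor\big)+Ce^{-cs}.
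\end{equation}
Recall that $g_\pm(y)\asymp y$ for $y\ge r_0$ if $k=1$, and that
$g_\pm(y)=\log(1+y)+O(1)$ if $k=2$.

For the lower bounds take $n=\lceil s\rceil$. With probability tending to $1$ as
$|u|\to\infty$, we have $\|u\|/2\le Y_0\le2\|u\|$. If $k=1$, apply \eqref{est3} and
\eqref{exit} with $R$ a large constant times $\sqrt n$. This gives
$\P(\zeta>n)\ge c|u|/\sqrt s$. If $k=2$, apply them with $R=\sqrt n\log n$. This gives
$\P(\zeta>n)\ge(2-o(1))\log|u|/\log s$.

For the upper bounds take $n=\lfloor s/K\rfloor$ and write
\begin{equation}\label{split}
\bP_z(\zeta>n)\le\bP_z(\eta_R<\zeta)+\bP_z(\zeta\wedge\eta_R>n).
\end{equation}
If $k=2$, choose $R=\sqrt n/\log n$. Then \eqref{est1} and \eqref{est2}, averaged over
$Z_0$, give
$$
\P(\zeta>n)\le\frac{\log|u|+C}{\log R-C}+Ce^{-c(\log n)^2}
=(2+o(1))\frac{\log|u|}{\log s}.
$$
If $k=1$, put $R_j=2^{j+1}r_0$. The difference
$\zeta\wedge\eta_{R_{j+1}}-\zeta\wedge\eta_{R_j}$ vanishes unless $\eta_{R_j}<\zeta$. By
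\eqref{est1} and \eqref{est2}, its mean is at most $CR_{j+1}^2(1+r)/R_j$. Summing over $j$
gives $\bE_z[\zeta\wedge\eta_{R_j}]\le C(1+r)R_j$. Use \eqref{split} with
$R=R_j\asymp\sqrt n$, together with Markov's inequality. We obtain
$\bP_z(\zeta>n)\le C(1+r)/\sqrt n$, and so $\P(\zeta>n)\le C|u|/\sqrt s$. In each case
\eqref{transfer} concludes the proof.
\end{proof}

\section{Every tree of the DSF has one end}\label{sec:ends}

For $x\in N$ with $t(x)<s$, let $\Phi_s(x)$ be the last vertex of abscissa smaller than
$s$ on the path from $x$. For real $s\ge0$, set
$$
\Xi_s=\Phi_s\big(N\cap\{t<0\}\big),\qquad
\lambda(s)=\E\card\{x\in\Xi_s:\pi(x)\in[0,1)^k\}.
$$
Thus $\lambda(s)$ is the density of the edges by which paths coming from $\{t<0\}$ cross
the hyperplane $\{t=s\}$.

\begin{theorem}\label{th3}
For $s\ge2$,
$$
\lambda(s)\asymp
\begin{cases}
s^{-1/2}&\text{if }d=2,\\
s^{-1}\log s&\text{if }d=3,\\
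s^{-1}&\text{if }d\ge4.
\end{cases}
$$
Moreover, a.s.\ the DSF contains no bi-infinite path, and each of its trees has exactly
one topological end.
\end{theorem}

We follow the route that is classical for coalescing random walks \cite{BG}: a second
moment for the lower bound, and a pairing of nearby survivors for the upper bound. Both
require the probability of meeting within a diffusive time. Put
$$
G(R)=\int_1^Rv^{1-k}\,dv,\qquad\beta(R)=\frac{R^{2-k}}{G(R)},\qquad
J_R(y)=R^{3/2}(1+y)^{1/2-k}\Big(1+\frac yR\Big)^{-3/2}.
$$
The order claimed for $\lambda(s)$ is $G(\sqrt s)/s$.

\begin{lemma}\label{hit}
For $R$ large enough and $z\in\cX$:
\begin{itemize}
\item[(i)] $\bP_z(\zeta\le CR^2)\ge c\beta(R)$ if $\|z\|\le R/2$;
\item[(ii)] $\bP_z(\zeta\le R^2)\le CJ_R(|z|)/G(R)$.
\end{itemize}
\end{lemma}

We postpone the proof of this lemma to the end of the section.

\begin{proof}[Proof of Theorem \ref{th3}]
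Consider subsets of $N$, and maps between them, whose definitions commute with the
translations of $\{0\}\times r\Z^k$ for some $r>0$. The translates of $\R\times[0,r)^k$ by
this group are called \textit{columns}. The \textit{density} of a subset is $r^{-k}$ times
its mean number of points in a column. When mass is moved in such an equivariant way, the
mean mass sent by a column equals the mean mass it receives, as one sees by summing over
the other column and translating. This is the mass transport principle. In particular, the
image of a set has density at most that of the set.

We have $\P(\rho(a(0))\ge v)\le e^{-cv^d}$. By the Mecke equation, for $\ell\ge0$ and any
$s$,
\begin{equation}\label{overshoot}
\{x\in N:\ t(x)<s-\ell,\ t(x)+\rho(a(x)-x)\ge s\}
\quad\text{has density at most }Ce^{-c\ell}.
\end{equation}
Hence $\lambda(0)<\infty$. For $s\le s'$, the map $\Phi_{s'}$ sends $\Xi_s$ onto $\Xi_{s'}$,
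so $\lambda$ is nonincreasing. It is therefore enough to prove the estimates for large $s$.

\medskip
\textit{Lower bound.} Call \textit{sources} the points of $N\cap\{-1\le t<0\}$. For
$y\in\Xi_s$, let $V(y)$ be the number of sources that $\Phi_s$ maps to $y$. Let $\sum'$
denote summation over the points $y\in\Xi_s$ with $\pi(y)\in[0,1)^k$. By mass transport,
$\E\sum'V(y)=1$. Likewise, $\E\sum'V(y)^2$ is the mean number of pairs of sources
$(x^1,x^2)$ such that $\pi(x^1)\in[0,1)^k$ and $\Phi_s(x^1)=\Phi_s(x^2)$.

After a shift of the abscissa by $1$, two distinct points of $\{-1\le t<0\}$ form an initial
condition of size $1$. If they have the same image, then $\zeta\le T\le R^2$, where
$R^2=s+1$. Put $u=\pi(x^2-x^1)$. Since $J_R(|z|)\le(1+|z-u|)^{k+1}J_R(|u|)$, Lemmas
\ref{hit}(ii) and \ref{key}(iii) bound the probability of this event by $CJ_R(|u|)/G(R)$. The
Mecke equation gives
$$
\E\sum\nolimits'V(y)^2\le1+\frac C{G(R)}\int_{\R^k}J_R(|u|)\,du\le\frac{CR^2}{G(R)} .
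$$
By the Cauchy--Schwarz inequality, $1\le\lambda(s)\,\E\sum'V(y)^2$. This is the lower bound.

\medskip
\textit{Upper bound.} We show that there are constants $c_1,C_1$ such that, for all large
integers $r$ and all $s\ge0$,
\begin{equation}\label{decrease}
\lambda(s)\ge4r^{-k}\quad\Longrightarrow\quad
\lambda(s+C_1r^2)\le\lambda(s)-c_1r^{-k}\beta(r).
\end{equation}
Knowing $\Xi_s$ gives information on $N$ beyond abscissa $s$, so we leave a buffer. Let
$\ell=\lceil r^{1/(2d)}\rceil$ and $s'=s+\ell$, and let $\cF$ be generated by
$N\cap\{t<s'\}$. Let $\Xi'$ be the set of the points $\Phi_s(x)$, where $x\in N\cap\{t<0\}$
is such that every vertex $y$ of its path with $t(y)<s$ satisfies $t(y)+\rho(a(y)-y)<s'$. An
edge with this property can be recognized from $N\cap\{t<s'\}$. So $\Xi'$ is
$\cF$-measurable. By \eqref{overshoot} and mass transport, $\Xi_s\setminus\Xi'$ has density at
most $Ce^{-c\ell}$.

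In each column of side $r$, group the points of $\Xi'$ into disjoint pairs by increasing
abscissa, leaving out at most one point. Call $x\in\Xi_s$ \textit{wild} if the region $E(s')$
explored by its path is not contained in $B(x,2K_0\ell)$. Wild points have density at most
$C\ell e^{-c\ell}$. Indeed, those with $t(x)<s-\ell$ are covered by \eqref{overshoot}, and the
others by the Mecke equation and Lemma \ref{good} with $n=2\ell$. If $\lambda(s)\ge4r^{-k}$ and
$r$ is large, the mean number of pairs without wild point in a column is therefore at least
$\frac32-Cr^k\ell e^{-c\ell}\ge1$.

Take one pair. Condition on $\cF$ and on the two paths of this pair only, up to their first
vertices $X^1(s')$ and $X^2(s')$ in $\{t\ge s'\}$. This determines whether the pair has a wild
point. Suppose that it has none. If $X^1(s')=X^2(s')$, the paths have merged before abscissa
$s+2K_0\ell$. Otherwise, after moving $s'$ to $0$, they continue from the initial condition
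$$
\big(X^1(s'),\ X^2(s'),\ (E^1(s')\cup E^2(s'))\cap\{t\ge s'\}\big).
$$
It has size $r$, because $C\ell^d\le r$, and $|\pi(X^2(s')-X^1(s'))|\le Cr$. By Lemma
\ref{key}(iii), $\|Z_0\|\le Cr$ with probability at least $1/2$. By Lemma \ref{hit}(i), and
Lemma \ref{key}(iii) again, we have $T\le Cr^2$ with probability at least
$c\beta(r)-Ce^{-cr^2}$.

So, for suitable $c_1$ and $C_1$, a column contains on average at least $c_1\beta(r)$ pairs
whose two points have the same image under $\Phi_{s+C_1r^2}$. Remove from $\Xi_s$ the first
point of each such pair. What remains is still mapped onto $\Xi_{s+C_1r^2}$, and
\eqref{decrease} follows.

Now let $r=2^j$. As $\lambda(0)<\infty$, \eqref{decrease} shows that $\lambda$ eventually falls
below $4\cdot2^{-jk}$, for every large $j$. To go from $4\cdot2^{-(j-1)k}$ to $4\cdot2^{-jk}$
takes at most $C/\beta(2^j)$ applications of \eqref{decrease}, hence a distance at most
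$C4^j/\beta(2^j)=C2^{jk}G(2^j)$. Summing over $j$,
$$
\lambda\big(C2^{jk}G(2^j)\big)\le4\cdot2^{-jk}.
$$
The argument of $\lambda$ is of order $4^j$ if $k=1$, of order $j4^j$ if $k=2$, and of order
$2^{jk}$ if $k\ge3$. This gives the upper bound in all three cases.

\medskip
\textit{Ends.} Suppose that the abscissas along a bi-infinite path are not bounded below. Then
the path crosses $\{t=0\}$ by an edge that is reached from $\{t<-s\}$ for every $s$. Such edges
have density at most $\inf_s\lambda(s)=0$, so a.s.\ there is none.

Suppose instead that the abscissas are bounded below, and let $y$ be a vertex of the path. Then
there is an integer $n$ such that, for every $m$, one can write $y=a^m(x)$ with $x\in N$ and
$t(y)-t(x)\le n$. By mass transport in $\R^d$, for a given $n$ such vertices $y$ have intensity at
most $\inf_m\P(t(a^m(0))\le n)$. This is zero by Lemma \ref{good}.

So there is no bi-infinite path. Finally, mass transport shows that the mean number of children
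of a vertex is $1$, so that degrees are finite. By K\"onig's lemma every vertex has finitely many
descendants, and every tree has one end.
\end{proof}

\begin{proof}[Proof of Lemma \ref{hit}]
Let $r=\|z\|$ and $\bar e_R(z)=\bP_z(\theta<\eta_R)=1-e_R(z)$.

(i) By \eqref{kill}, it suffices to prove the bound with $\theta$ in place of $\zeta$, for
$r_0<r\le R/2$. Since $g_\pm'(v)\asymp v^{1-k}$, \eqref{exit} gives, for all $z'\in\cX$ with
$r_0<y=\|z'\|<R$,
\begin{equation}\label{ebar}
\frac c{G(R)}\int_y^Rv^{1-k}\,dv\le\bar e_R(z')\le\frac C{G(R)}\int_y^{2R}v^{1-k}\,dv
\le\frac{CR^{3/2}}{G(R)}\,y^{1/2-k}.
\end{equation}
We use the Markov property, then \eqref{ebar} and the inequality for $\phi^R$ in \eqref{lyap}:
\begin{align*}
\bE_z[\theta;\,\theta<\eta_R]
&=\sum_{n\ge0}\bE_z\big[\bar e_R(Z_n);\,n<\theta\wedge\eta_R\big]
\le\frac{CR^{3/2}}{G(R)}\big(\phi(2R)-\phi(r)\big)\\
&\le\frac{CR^2}{G(R)}\int_r^{2R}v^{1-k}\,dv\le CR^2\,\bar e_R(z).
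\end{align*}
The last step uses $r\le R/2$ and the lower bound in \eqref{ebar}. By Markov's inequality,
$\bP_z(\theta\le2CR^2)\ge\bar e_R(z)/2$. By \eqref{ebar}, this is at least $c\beta(R)$.

(ii) Let $f(y)=g_+(4R)-g_+(y)$. With the cut-off $\chi$ of Section \ref{sec:times}, set
$$
F(y)=\chi(y/R)f(y)+\big(1-\chi(y/R)\big)R^3y^{-k-1}.
$$
Then $0<F\le CR$ and $F\le CJ_R$. Also $F\ge cG(R)$ on $[0,r_0]$, and $F\ge cR^{2-k}$ on $[0,R]$.
We claim that
\begin{equation}\label{super}
\cL F(z)\le CR^{-2}F(r)\qquad(r>r_0).
\end{equation}
Suppose first that $r\le R/2$. We have $\cL f(z)\le0$ by \eqref{lyap}. The function $F-f$ vanishes
on $[0,R]$ and is $O(y)$ beyond. So $\cL F(z)\le Ce^{-cR}$ by Lemma \ref{key}(i), which is enough.
Suppose now that $r>R/2$. For $y\ge R/4$ we have $F(y)\asymp R^3y^{-k-1}$, and
$y^i|F^{(i)}(y)|\le CF(y)$ for $i=1,2,3$. Lemma \ref{drift} gives
$\cL F(z)\le Cr^{-2}F(r)+CRe^{-cr}$, which is enough as well.

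By \eqref{super}, the process $(1+CR^{-2})^{-(n\wedge\theta)}F(Y_{n\wedge\theta})$ is a positive
supermartingale. Hence $\bP_z(\theta\le R^2)\le CF(r)/G(R)$. Since $\theta\le\zeta$ and
$r\asymp|z|$, this proves (ii).
\end{proof}

\section{A final remark}

The convexity of $\cC$ was used only once, to make every later vertex of a path a candidate
ancestor in the proof of \eqref{packing}. We do not know whether it can be dropped. Our arguments
also leave open the constants in Theorem \ref{th3}. By analogy with \cite{BG}, we expect
$s\lambda(s)/G(\sqrt s)$ to converge. For $d\le3$ the limit should depend on $(\cC,\rho)$ only
through the diffusion matrix of a single path.

{\small
\begin{thebibliography}{99}

\bibitem{ARS} S.~Athreya, R.~Roy and A.~Sarkar.
Random directed trees and forest -- drainage networks with dependence.
{\em Electron. J. Probab.}, 13:2160--2189, 2008.

\bibitem{BB} F.~Baccelli and C.~Bordenave.
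The radial spanning tree of a Poisson point process.
{\em Ann. Appl. Probab.}, 17(1):305--359, 2007.

\bibitem{BR} A.~G. Bhatt and R.~Roy.
On a random directed spanning tree.
{\em Adv. Appl. Probab.}, 36(1):19--42, 2004.

\bibitem{BM} N.~Bonichon and J.-F. Marckert.
Asymptotic of geometrical navigation on a random set of points of the plane.
arXiv:1009.4679, 2010.

\bibitem{BG} M.~Bramson and D.~Griffeath.
Asymptotics for interacting particle systems on $\Z^d$.
{\em Z. Wahrsch. Verw. Gebiete}, 53:183--196, 1980.

\bibitem{CSST} D.~Coupier, K.~Saha, A.~Sarkar and V.~C. Tran.
The 2d-directed spanning forest converges to the Brownian web.
{\em Ann. Probab.}, 49(1):435--484, 2021.

\bibitem{CT} D.~Coupier and V.~C. Tran.
The 2d-directed spanning forest is almost surely a tree.
{\em Random Structures Algorithms}, 42(1):59--72, 2013. arXiv:1010.0773.

\bibitem{ET} P.~Erd\H{o}s and S.~J. Taylor.
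Some problems concerning the structure of random walk paths.
{\em Acta Math. Acad. Sci. Hungar.}, 11:137--162, 1960.

\bibitem{FLT} P.~A. Ferrari, C.~Landim and H.~Thorisson.
Poisson trees, succession lines and coalescing random walks.
{\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 40:141--152, 2004.

\bibitem{GRS} S.~Gangopadhyay, R.~Roy and A.~Sarkar.
Random oriented trees: a model of drainage networks.
{\em Ann. Appl. Probab.}, 14(3):1242--1266, 2004.

\bibitem{GS} T.~Garcia-Sanchez.
The Directed Spanning Forest: coalescence versus dimension.
arXiv:2507.13289, 2025.

\bibitem{GS2} T.~Garcia-Sanchez.
Connected components and topological ends of stationary planar forests.
arXiv:2604.04672, 2026.

\bibitem{GJJ} P.~P. Ghosh, B.~Jahnel and S.~K. Jhawar.
Large and moderate deviations in Poisson navigations.
arXiv:2403.14295, 2024.

\bibitem{Lam} J.~Lamperti.
Criteria for the recurrence or transience of stochastic process.~I.
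{\em J. Math. Anal. Appl.}, 1:314--330, 1960.

\bibitem{LP} G.~Last and M.~Penrose.
{\em Lectures on the Poisson Process}.
Cambridge University Press, 2017.

\bibitem{PS} D.~Pal and K.~Saha.
The two-dimensional $\ell_\infty$ Directed Spanning Forest.
arXiv:2503.02594, 2025.

\bibitem{RSS} R.~Roy, K.~Saha and A.~Sarkar.
Random directed forest and the Brownian web.
{\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 52(3):1106--1143, 2016.

\end{thebibliography}
}
\end{document}
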